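\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nA}{\nabla_{\mathbf A}}
\newcommand{\wc}{\mathsf{c}}
\newcommand{\ws}{\mathsf{s}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof of a vanishing theorem in $K$-theory]{A short proof of the Kordyukov--Manuilov vanishing theorem for magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H(\mu)=\nabla_{\mathbf A}^*\nabla_{\mathbf A}+\mu V$ be a magnetic Schr\"odinger operator on a non-compact manifold $M$ of bounded geometry, with uniformly bounded and uniformly separated potential wells. Kordyukov and Manuilov proved that, for large $\mu$, a low-lying gap in the Dirichlet spectrum of the wells, if not exponentially narrow, gives a gap for $H(\mu)$, and that the spectral projection below this gap has zero class in the $K$-theory of the Roe algebra of $M$. We give a short, self-contained proof. Conservation of energy for the wave equation yields the tunneling estimate for a whole spectral subspace. Two quadratic form inequalities then place the spectral projection at distance less than one from that of the wells, which gives both the gap and the equality of the two classes. An explicit shift operator shows that the common class is zero.
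\end{abstract}


\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a connected Riemannian manifold of bounded geometry; in particular, it is complete. We are given a smooth real $1$-form $\mathbf A$ and a smooth function $V\geq 0$ on $M$, such that $d\mathbf A$ and $V$ are bounded together with all their covariant derivatives. With $\nA=d+i\mathbf A$ and $\mu>0$, we study the self-adjoint operator
\[
H(\mu)=\nA^*\nA+\mu V
\]
in $L^2(M)$, obtained by closure from $C_c^\infty(M)$. For a self-adjoint operator $L$, the symbol $\sigma(L)$ stands for its spectrum and $E_L(\lambda)$ for its spectral projection on $(-\infty,\lambda]$.

\begin{ass}\label{a:wells}
For some $E_0>0$, the connected components $U_h$, $h\in D$, of the set $U=\{V<E_0\}$, called the wells, satisfy
\[
\sup_{h\in D}\diam U_h<\infty,\qquad \inf_{h\neq h'}\dist(U_h,U_{h'})>0.
\]
\end{ass}

Imposing Dirichlet conditions gives an operator $H_U(\mu)=\bigoplus_hH_{U_h}(\mu)$ in $L^2(U)$. The wells are relatively compact, so each summand has compact resolvent.

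\begin{ass}\label{a:gap}
There are $E_1\in(0,E_0)$, $\mu_0>0$ and, for each $\mu>\mu_0$, a non-empty interval $(a(\mu),b(\mu))\subset[0,E_1\mu]$ disjoint from $\sigma(H_U(\mu))$, with
\begin{equation}\label{e:size}
\liminf_{\mu\to\infty}\mu^{-1/2}\log\bigl(b(\mu)-a(\mu)\bigr)\geq0.
\end{equation}
\end{ass}

A bounded operator $T$ in $L^2(M)$ has \emph{propagation at most $R$} if $f_1Tf_2=0$ for all $f_1,f_2\in C_0(M)$ whose supports are more than $R$ apart. It is \emph{locally compact} if $fT$ and $Tf$ are compact for all $f\in C_0(M)$. The locally compact operators of finite propagation form a $*$-algebra, whose norm closure is the \emph{Roe algebra} $C^*(M)$.

Our aim is a short proof of the following theorem of Kordyukov and Manuilov \cite[Theorem 1.1]{KM}.

\begin{thm}\label{t:main}
Under Assumptions \ref{a:wells} and \ref{a:gap}, there are $C,c>0$ and $\mu_1>\mu_0$ such that, for $\mu>\mu_1$, the interval
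\[
I(\mu)=\bigl(a(\mu),\,b(\mu)-Ce^{-c\mu^{1/2}}\bigr)
\]
is non-empty and disjoint from $\sigma(H(\mu))$. For each $\lambda\in I(\mu)$ we have $E_{H(\mu)}(\lambda)\in C^*(M)$, and, when $M$ is non-compact,
\[
[E_{H(\mu)}(\lambda)]=0\quad\text{in }K_0(C^*(M)).
\]
\end{thm}

\begin{rem}
This is slightly stronger than the statement in \cite{KM}. There the left end of the gap is also moved by $Ce^{-c\mu^{1/2}}$, and the wells are required to have smooth boundaries and to satisfy $\sup_h\min_{U_h}V<E_0$. (Connectedness of $M$ is implicit in \cite{KM}.) Of the boundedness hypotheses on $g$, $d\mathbf A$ and $V$, our proof uses only that $M$ is complete and that $V$ and $dV$ are bounded. Condition \eqref{e:size} serves only to make $I(\mu)$ non-empty.
\end{rem}

In physical terms, an insulator formed by deep, isolated wells is topologically trivial. The first theorem of this kind is due to Nakamura and Bellissard \cite{NB}, who showed that the low energy bands of a planar crystal in a constant magnetic field carry no Hall conductance. Kordyukov, Mathai and Shubin \cite{KMS} treated periodic operators on coverings of compact manifolds, and periodicity was removed in \cite{KM}.

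The proof in \cite{KM} is the only earlier one known to us. Its analytic part follows the multiple well method of Helffer and Sj\"ostrand \cite{HS}. Resolvents are estimated in Agmon-weighted spaces, glued into a parametrix and integrated over a contour. The result is compared with the projection onto truncated eigenfunctions, by means of a uniform bound on the number of eigenvalues in a well. The topological part rests on \cite{KMw}, where a discretization of $M$ is enlarged and decomposed into rays with the help of the Nash-Williams theorem on forests. None of these steps is needed below. Besides the spectral theorem, we use only the theorems of Rellich and Hopf--Rinow and the first properties of $K_0$.

\section{Outline of the proof}\label{s:outline}

As in \cite{KM}, we compare $E_{H(\mu)}(\lambda)$ with a projection that lives in the wells, and then show that the latter is trivial. From now on we write $H=H(\mu)$ and $H_U=H_U(\mu)$, and $1_F$ denotes multiplication by the indicator function of a set $F$.

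The first step collects two consequences of finite propagation speed.

\begin{thm}\label{t:wave}
Let $\mu>0$.
\begin{enumerate}
\item[(i)] Let $F\subset M$ be closed, $r>0$ and $E\in\RR$. If $V(x)\geq E$ whenever $\dist(x,F)\leq r$, then
\[
\|1_FE_H(\lambda)\|\leq\frac1{\cosh\bigl(r\sqrt{E\mu-\lambda}\bigr)},\qquad\lambda\leq E\mu.
\]
\item[(ii)] If $\lambda\in\RR\setminus\sigma(H)$, then $E_H(\lambda)\in C^*(M)$.
\end{enumerate}
\end{thm}

Part (ii) is well known (see, for example, \cite[Section 3]{LT}) and is proved here only for completeness. Part (i) replaces all the weighted resolvent estimates. Since it bounds an entire spectral subspace at once, no eigenvalues have to be counted. The wave equation method goes back to Chernoff \cite{Ch} and Cheeger, Gromov and Taylor \cite{CGT}; see Remling \cite{Rem} for Schr\"odinger operators. The closest precedent we know for (i) is Roe's estimate \cite[Lemma 2.5]{Roe} for functions of a Dirac operator over a region where the curvature term is positive.

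In the second step, $H_U$ enters only through its spectral projection, extended by zero to $L^2(M)$.

\begin{thm}\label{t:compare}
For each $E_1\in(0,E_0)$ there are $C,c>0$ with the following property. Let $\mu>0$ and $0\leq a<b\leq E_1\mu$, and suppose that $(a,b)\cap\sigma(H_U)=\emptyset$. Put $Q=E_{H_U}(a)$ and $I=(a,b-Ce^{-c\mu^{1/2}})$. Then
\begin{equation}\label{e:close}
\|E_H(\lambda)-Q\|<1,\qquad\lambda\in I,
\end{equation}
and $I\cap\sigma(H)=\emptyset$.
\end{thm}

In \cite{KM} the gap is established first, and then $E_H(\lambda)$ is shown to be exponentially close to a model projection. We ask only for the weaker bound \eqref{e:close}. It can be proved with no knowledge of $\sigma(H)$, and the gap follows from it.

For the last step, let $B(x,R)$ be the closed ball of radius $R$ about $x$. Call a family of points $(x_j)_{j\in J}$ \emph{locally finite} if every bounded set contains $x_j$ for only finitely many indices $j$. Repetitions are allowed, and $J$ is necessarily at most countable.

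\begin{thm}\label{t:shift}
Let $(e_j)_{j\in J}$ be an orthonormal family in $L^2(M)$ with $\supp e_j\subset B(x_j,R)$, where $R>0$ is fixed and $(x_j)_{j\in J}$ is locally finite. Then the projection $Q$ onto its closed span lies in $C^*(M)$. If $M$ is non-compact, then $[Q]=0$ in $K_0(C^*(M))$.
\end{thm}

For uniformly discrete centers, this was proved by Ludewig and Thiang \cite[Proposition 2.5]{LT} under a decomposition hypothesis on $M$, and in \cite{KMw} under bounded geometry; bounded multiplicities are allowed in \cite{KM}. Our proof, like that of \cite{KMw}, is an Eilenberg swindle along paths to infinity. It is shorter because the paths are allowed to overlap, subject only to local finiteness.

These three theorems are proved in Sections \ref{s:wave}, \ref{s:compare} and \ref{s:shift}. They combine as follows.

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $C,c$ from Theorem \ref{t:compare}. By \eqref{e:size}, $I(\mu)$ is non-empty for large $\mu$. It misses $\sigma(H)$ by Theorem \ref{t:compare}, so $E_H(\lambda)\in C^*(M)$ for $\lambda\in I(\mu)$ by Theorem \ref{t:wave}(ii).

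The projection $Q=E_{H_U}(a(\mu))$ is a direct sum of finite rank projections in the spaces $L^2(U_h)$. Choose an orthonormal basis in the range of each summand, and assign to its vectors a common center $y_h\in U_h$. The points $y_h$ are uniformly separated and bounded sets are relatively compact, so the centers form a locally finite family. Thus Theorem \ref{t:shift} applies to $Q$, with any $R>\sup_h\diam U_h$. Finally, two projections in a $C^*$-algebra at distance less than one are homotopic \cite[Proposition 2.2.4]{RLL}, and so have the same class in $K_0$. By \eqref{e:close}, $[E_H(\lambda)]=[Q]$, and this class is zero if $M$ is non-compact.
\end{proof}

\section{Proof of Theorem \ref{t:wave}}\label{s:wave}

\subsection{Quadratic forms}
For an open set $\Omega\subset M$, let $\cH^1(\Omega)\subset L^2(M)$ be the completion of $C_c^\infty(\Omega)$ in the norm $(\|u\|^2+\|\nA u\|^2)^{1/2}$. The operators $H$ and $H_U$ are associated with the same non-negative form
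\[
q(u)=\|\nA u\|^2+\mu\langle Vu,u\rangle,
\]
taken on $\cH^1(M)$ and on its subspace $\cH^1(U)$, respectively. Multiplication by a bounded Lipschitz function $\chi$ is continuous on $\cH^1(M)$, and
\[
\nA(\chi u)=\chi\nA u+u\,d\chi.
\]
If, in addition, $\chi$ is smooth and $\supp\chi\subset U$, then $\chi$ maps $C_c^\infty(M)$ into $C_c^\infty(U)$, and hence $\cH^1(M)$ into $\cH^1(U)$.

\subsection{The wave equation}
Fix $E\in\RR$ and put $W=\mu(V-E)$ and $L=H-E\mu=\nA^*\nA+W$. For $t\geq0$, the entire functions
\[
\wc_t(z)=\cos(t\sqrt z),\qquad \ws_t(z)=\frac{\sin(t\sqrt z)}{\sqrt z}
\]
are real on $\RR$ and satisfy $\wc_t(z)^2+z\,\ws_t(z)^2=1$. As $L$ is bounded below, $\wc_t$, $\ws_t$ and $z\,\ws_t^2$ are bounded on $\sigma(L)$. By the spectral theorem, for every $f\in L^2(M)$ we have $\ws_t(L)f\in\cH^1(M)$ and the energy identity
\begin{equation}\label{e:energy}
\|\wc_t(L)f\|^2+\|\nA\ws_t(L)f\|^2+\int_MW\,|\ws_t(L)f|^2\,dx=\|f\|^2.
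\end{equation}

The next lemma is classical. We include an energy proof, since $L$ has a magnetic term and need not be positive.

\begin{lem}\label{l:speed}
If $f\in L^2(M)$ is supported in a closed set $F$ and $r\geq0$, then $\wc_r(L)f$ and $\ws_r(L)f$ are supported in $\{x:\dist(x,F)\leq r\}$.
\end{lem}

\begin{proof}
For each $\delta>0$, $f$ is an $L^2$-limit of test functions supported within distance $\delta$ of $F$. So it suffices to treat $f\in C_c^\infty(M)$. Such an $f$ lies in the domain of every power of $L$. Hence $v(t)=\ws_t(L)f$ is a smooth function of $t$ with values in the domain of $L$, with $v(0)=0$, $v'=\wc_t(L)f$ and $v''=-Lv$. For $k>0$ put
\[
\rho=\min\{\dist(\cdot,F),r+1\},\qquad w=e^{k\rho},
\]
and let $N(t)=\int_Mw\,(|v'|^2+|\nA v|^2+|v|^2)\,dx$. Then $N(0)=\|f\|^2$. Integrating by parts and using $|dw|\leq kw$, we find
\[
N'=2\re\bigl(\langle(1-W)v,wv'\rangle-\langle\nA v,v'\,dw\rangle\bigr)\leq\bigl(\|1-W\|_\infty+k\bigr)N.
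\]
Consequently,
\[
\int_Me^{k(\rho-r)}\bigl(|v'(r)|^2+|v(r)|^2\bigr)\,dx\leq e^{r\|1-W\|_\infty}\|f\|^2.
\]
Letting $k\to\infty$ shows that $v'(r)$ and $v(r)$ vanish where $\rho>r$.
\end{proof}

\subsection{Proof of part (i)}
Let $f\in L^2(M)$ be supported in $F$. By Lemma \ref{l:speed}, $W\geq0$ on the support of $\ws_r(L)f$, so \eqref{e:energy} gives $\|\wc_r(L)f\|\leq\|f\|$. On the other hand, $\wc_r(z-E\mu)=\cosh(r\sqrt{E\mu-z})\geq\cosh(r\sqrt{E\mu-\lambda})$ for $z\leq\lambda$. By the spectral theorem,
\[
\cosh\bigl(r\sqrt{E\mu-\lambda}\bigr)\,\|E_H(\lambda)f\|\leq\|\wc_r(L)f\|\leq\|f\|.
\]
This is the required bound for $E_H(\lambda)1_F$, and hence for its adjoint. \qed

\subsection{Proof of part (ii)}
Since $H\geq0$ and $\lambda\notin\sigma(H)$, we have $E_H(\lambda)=\varphi(H)$ for some real $\varphi\in C_c^\infty(\RR)$. Fourier inversion for the even function $s\mapsto\varphi(s^2)$ gives a real $\psi\in L^1(0,\infty)$ such that the functions
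\[
\varphi_R(z)=\int_0^R\psi(t)\cos(t\sqrt z)\,dt
\]
converge to $\varphi$ uniformly on $[0,\infty)$ as $R\to\infty$. By Lemma \ref{l:speed} with $E=0$, the self-adjoint operator $\varphi_R(H)$ has propagation at most $R$. It remains to see that it is locally compact. By the Riemann--Lebesgue lemma, $\varphi_R$ vanishes at $+\infty$, so $E_H(n)\varphi_R(H)\to\varphi_R(H)$ in norm as $n\to\infty$. Each $E_H(n)$ maps $L^2(M)$ boundedly into $\cH^1(M)$, so $fE_H(n)$ is compact for $f\in C_c(M)$ by Rellich's theorem. Hence $f\varphi_R(H)$ and its adjoint are compact for $f\in C_c(M)$, and by density for $f\in C_0(M)$. \qed

\section{Proof of Theorem \ref{t:compare}}\label{s:compare}

\subsection{Choice of constants}
Put $\eta=(E_0-E_1)/4$ and $F=\{V\geq E_1+2\eta\}$, and choose $r>0$ with $r\|dV\|_\infty\leq\eta$. Then $V\geq E_1+\eta$ within distance $r$ of $F$, and Theorem \ref{t:wave}(i) gives
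\begin{equation}\label{e:tail}
\|1_FE_H(\lambda)\|\leq\varepsilon:=2e^{-r\sqrt{\eta\mu}},\qquad\lambda\leq E_1\mu.
\end{equation}
Let $\chi=\theta\circ V$, where $\theta:\RR\to[0,1]$ is smooth, equals $1$ on $(-\infty,E_1+2\eta]$ and vanishes on $[E_1+3\eta,\infty)$. Then $\supp\chi\subset U$, both $1-\chi$ and $d\chi$ vanish outside $F$, and $K=\|d\chi\|_\infty$ is finite. Set $c=r\sqrt\eta/2$ and choose $C$ so that
\begin{equation}\label{e:const}
K^2\varepsilon^2+2E_1\mu\,\varepsilon\leq Ce^{-c\mu^{1/2}}\quad\text{for all }\mu>0.
\end{equation}

\subsection{Distance between the projections}
Let $\lambda\in I$ and $P=E_H(\lambda)$.

A unit vector $u\in\Ran Q$ lies in $\cH^1(U)\subset\cH^1(M)$. The spectral theorem, applied to $H$ and to $H_U$, gives $\lambda\|(1-P)u\|^2\leq q(u)\leq a$. Therefore
\begin{equation}\label{e:first}
\|(1-P)Q\|^2\leq a/\lambda<1.
\end{equation}

Now let $u\in\Ran P$ be a unit vector. Then $\|Hu\|\leq\lambda$, and $\|1_Fu\|\leq\varepsilon$ by \eqref{e:tail}. Since $\chi u\in\cH^1(U)$ and $H_U$ has no spectrum in $(a,b)$,
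\[
b\,\|(1-Q)\chi u\|^2\leq q(\chi u)=\re\langle Hu,\chi^2u\rangle+\|u\,d\chi\|^2\leq\lambda+K^2\varepsilon^2.
\]
The equality here is the usual IMS localization identity, obtained by expanding $\nA(\chi u)$ and $\nA(\chi^2u)$. The numbers $\|(1-Q)u\|$ and $\|(1-Q)\chi u\|$ lie in $[0,1]$ and differ by at most $\|(1-\chi)u\|\leq\varepsilon$, so their squares differ by at most $2\varepsilon$. With \eqref{e:const}, this yields
\begin{equation}\label{e:second}
\|(1-Q)P\|^2\leq\frac{\lambda+K^2\varepsilon^2+2b\varepsilon}{b}\leq\frac{\lambda+Ce^{-c\mu^{1/2}}}{b}<1.
\end{equation}

Let $\kappa<1$ be the larger of the left-hand sides of \eqref{e:first} and \eqref{e:second}. We finish with a standard computation for pairs of projections. The two terms of $P-Q=P(1-Q)-(1-P)Q$ have orthogonal ranges, and $\|P(1-Q)\|=\|(1-Q)P\|$. Thus, for every $f\in L^2(M)$,
\[
\|(P-Q)f\|^2\leq\kappa\|(1-Q)f\|^2+\kappa\|Qf\|^2=\kappa\|f\|^2.
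\]
This proves \eqref{e:close}.

\subsection{The gap}
Let $\lambda<\lambda'$ belong to $I$, and put $P=E_H(\lambda)$ and $P'=E_H(\lambda')$, so that $\Ran P\subset\Ran P'$. By \eqref{e:close}, $\|Q-QPQ\|<1$. Hence $QPQ$ is invertible on $\Ran Q$, and $Q$ maps $\Ran P$ onto $\Ran Q$. Since $\|P'-Q\|<1$, the operator $Q$ is injective on $\Ran P'$. These two facts force $\Ran P=\Ran P'$. So $E_H(\cdot)$ is constant on the open interval $I$, which means that $I\cap\sigma(H)=\emptyset$. \qed

\section{Triviality of localized projections}\label{s:shift}

To prove Theorem \ref{t:shift}, we first join the centers to infinity.

\begin{lem}\label{l:routes}
Let $M$ be non-compact and $(x_j)_{j\in J}$ locally finite. Then there is a locally finite family $(x_{j,k})_{j\in J,\,k\geq0}$ with $x_{j,0}=x_j$ and $\dist(x_{j,k},x_{j,k+1})\leq1$.
\end{lem}

\begin{proof}
Fix $o\in M$ and write $|x|=\dist(o,x)$. A \emph{route} from $x$ is a sequence that starts at $x$, has steps of length at most $1$ and tends to infinity. Routes exist, since a geodesic ray issues from every point of a complete non-compact manifold. Let $m(x)$ be the largest integer $m$ such that some route from $x$ stays in $\{z:|z|\geq m\}$; clearly $0\leq m(x)\leq|x|$.

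We claim that $\{x:m(x)<N\}$ is bounded for each integer $N\geq1$. Suppose that it contains points $y_n$ with $|y_n|\to\infty$, and let $\gamma_n$ be a minimizing unit speed geodesic from $o$ to $y_n$. Along a subsequence the initial velocities converge, so $\gamma_n$ converges pointwise to a unit speed geodesic $\gamma$ with $|\gamma(t)|=t$ for all $t\geq0$. For large $n$ we have $|y_n|\geq N$ and $\dist(\gamma_n(N),\gamma(N))\leq1$. Walk from $y_n$ back along $\gamma_n$ to $\gamma_n(N)$, and continue with $\gamma(N),\gamma(N+1),\dots$. This route shows that $m(y_n)\geq N$, a contradiction.

Now let $(x_{j,k})_{k\geq0}$ be a route from $x_j$ that stays in $\{z:|z|\geq m(x_j)\}$. It can enter $\{z:|z|<N\}$ only if $m(x_j)<N$. By the claim this holds for finitely many $j$, and each route has only finitely many terms in that ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shift}]
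We begin with an observation. Suppose that $(u_\alpha)$ and $(v_\alpha)$ are orthonormal families, and that $u_\alpha$ and $v_\alpha$ are supported in $B(z_\alpha,R')$, with $R'$ fixed and $(z_\alpha)$ locally finite. Then the partial isometry $\sum_\alpha\langle\,\cdot\,,u_\alpha\rangle v_\alpha$ lies in $C^*(M)$. Indeed, its propagation is at most $2R'$, and its product on either side with any $f\in C_c(M)$ has finite rank. In particular, $Q=\sum_j\langle\,\cdot\,,e_j\rangle e_j\in C^*(M)$.

Let $M$ be non-compact, and take the points $x_{j,k}$ from Lemma \ref{l:routes}. Put $e_{j,0}=e_j$. Enumerate the pairs $(j,k)$ with $k\geq1$. For each in turn, choose a unit vector $e_{j,k}\in L^2(B(x_{j,k},1))$ orthogonal to all the $e_i$, $i\in J$, and to the vectors chosen at earlier steps. This is possible: only finitely many $e_i$ have support meeting the ball, so we impose finitely many linear conditions in an infinite-dimensional space.

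The family $(e_{j,k})_{j\in J,\,k\geq0}$ is orthonormal, and both $e_{j,k}$ and $e_{j,k+1}$ are supported in $B(x_{j,k},R+2)$. By the observation, the shift
\[
T=\sum_{j\in J}\sum_{k\geq0}\langle\,\cdot\,,e_{j,k}\rangle\,e_{j,k+1}
\]
belongs to $C^*(M)$. The projection $T^*T$ is the orthogonal sum of $TT^*$ and $Q$. Hence $[Q]=[T^*T]-[TT^*]=0$ in $K_0(C^*(M))$.
\end{proof}

\end{document}
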